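\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\EC}{\mathcal E_{\mathcal C}}
\newcommand{\J}{\mathcal J}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cov}{\mathrel{\lhd}}
\newcommand{\thg}{\mathord{\text{--}}}

\begin{document}
\title[Many-sorted cartesian closed varieties]{Cartesian closed varieties:\\
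the many-sorted classification theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnstone and Garner determined which single-sorted varieties are cartesian
closed. We remove the restriction to one sort. For any set $S$, the cartesian
closed $S$-sorted varieties, finitary or not, correspond functorially to Boolean
restriction categories with object set $S$ and a compatible covering relation.
This follows from a theorem which makes no mention of operations: a Barr-exact
category with coproducts and a generating family is cartesian closed just when
it is the \emph{collapse} of a Grothendieck topos $\E$ along a frame
homomorphism $L\to\Sub_\E(1)$, and these data are essentially unique. We also
prove versions for regular, and for arbitrary finitely complete, distributive
categories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

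In~\cite{J90}, continuing~\cite{J85}, Johnstone found conditions on the
operations of a single-sorted equational theory which hold exactly when its
variety of models is cartesian closed. He also showed that a non-degenerate
variety of this kind is the \emph{two-valued collapse} of a topos, that is, the
full subcategory of objects whose support is $0$ or $1$. Garner~\cite{G1} turned
the first result into a classification: these varieties correspond to matched
pairs $[B\mid M]$ of a Boolean algebra and a monoid, where in the infinitary
case $B$ carries a distinguished family of partitions. Matched pairs have since
been recast as Boolean restriction monoids and as ample localic
categories~\cite{G2,GRW}, and the algebras as actions of such
monoids~\cite{Lawson}.

All of these classifications concern a single sort. They therefore leave out
many familiar cartesian closed categories of algebras, beginning with directed
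graphs. The passage to several sorts is not a matter of notation. A
single-sorted algebra is empty or not, whereas the possible patterns of
inhabited sorts form a lattice, which in the cartesian closed case can be any
frame. This frame is extra data, and the variety it governs need be neither a
topos nor a two-valued collapse of one (Example~\ref{ex:collapses}).

We begin with a construction which takes account of this. Let $\E$ be a
Grothendieck topos and $\ell\colon L\to\Sub_\E(1)$ a frame homomorphism, not
necessarily injective. The \emph{collapse} $\E[\ell]$ is the full subcategory of
$\E\times L$ on the pairs $(A,u)$ for which $A$ has support $\ell u$. Our first
main result (Theorem~\ref{thm:giraud}) is an analogue of Giraud's theorem, with
cartesian closedness in place of extensivity.

\begin{Thm*}
A category is Barr-exact and cartesian closed, with small coproducts and a
generating family, if and only if it is equivalent to such a collapse
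$\E[\ell]$. It determines $\E$, $L$ and $\ell$ up to equivalence. It is
equivalent to a many-sorted variety just when $\E$ has a generating family of
projectives.
\end{Thm*}

So these categories are classified by the geometric morphisms from a
Grothendieck topos to a localic one. The toposes among them are those for which
$\ell$ is invertible, and the locally cartesian closed ones are those for which
$\ell$ is a closed quotient (Proposition~\ref{prop:lcc}).

For varieties one wants more, namely algebraic data from which the operations
can be read off. The matched pair is replaced by a Boolean restriction category
$\R$, whose objects are the sorts and whose maps are partial unary operations.
The frame is presented by a relation $s\cov U$, saying that the sort $s$ is
inhabited whenever all the sorts in $U$ are. Four axioms
(Definition~\ref{def:covering}) make this relation a \emph{covering} of $\R$.
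Our second main result (Theorem~\ref{thm:main}) is:

\begin{Thm*}
For any set $S$, the category of cartesian closed $S$-sorted varieties and
concrete functors is dually equivalent to the category of Grothendieck Boolean
restriction categories with object set $S$, equipped with a covering. An
operation with inputs of sorts $t_i$ and output of sort $s$ exists just when
$s\cov\{t_i\}$, and is then given by a unique family of maps $s\to t_i$ in $\R$
whose domains partition $s$.
\end{Thm*}

When $S$ has one element this is the classification of~\cite{G1}, in the form
given in~\cite{G2}, together with the two degenerate varieties. The last clause
then becomes Garner's hyperaffine--unary decomposition.

The proof of the first theorem does not depend on exactness or generators until
its last step, and we give it in its natural generality. Every regular
distributive category, and so every cartesian closed quasivariety, is a collapse
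of an essentially unique regular extensive category (Theorem~\ref{thm:regular}).
Without regularity the same invariants are no longer complete
(Example~\ref{ex:nonregular}), but a corresponding theorem holds once supports
are replaced by poset reflections (Theorem~\ref{thm:general}). These two results
reduce the problem to the extensive case; we do not classify the extensive
cartesian closed categories which fail to be exact.

Apart from the papers above, the closest earlier work is that of Cockett and
Lack~\cite{CLext,CL3}. They construct the extensive completion of a distributive
category, and embed the latter fully in the product of that completion and a
distributive preorder. The category built in Section~\ref{sec:part} plays the
role of their completion. What we add is that it inherits regularity, exactness
and cartesian closedness, and that the image of the embedding can be identified.
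Our calculations with conditionals follow~\cite{Bergman,G1}, the matrix notation
for partial maps follows~\cite{CL3}, and the site in Section~\ref{sec:brc} is a
many-object form of the presentation of Johnstone's topos in~\cite{G2}. The
proofs below do not rely on the single-sorted theorems.

\section{Background}

\subsection{Conventions}
Categories are locally small, and we assume the axiom of choice. Lattices are
bounded and may be large; frames are small. We write $\lambda i.\,x_i$ for a
family, $\iota$ or $\iota_i$ for coprojections, and $I\cdot X$ for a copower. A
\emph{summand} is a subobject given by a coprojection. \emph{Exact} means
Barr-exact, and \emph{projective} means projective with respect to regular
epimorphisms. A set-indexed family of objects is \emph{generating} if every
object is a regular quotient of a coproduct of its members.

\subsection{Regular, distributive and extensive categories}
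In a regular category, pullback along a regular epimorphism reflects
isomorphisms, and an object is projective just when every regular epimorphism
onto it splits. The \emph{support} $\sigma X$ is the image of $X\to1$. The
functor $\sigma$ is left adjoint to the inclusion of the subterminal objects
$\Sub(1)$; it preserves finite products and inverts regular epimorphisms.

We include finite limits in the next two definitions. A category with finite
limits and finite coproducts is \emph{distributive} if each $X\times(\thg)$
preserves these coproducts. It is \emph{extensive} if the coproduct functors
$\prod_i\E/A_i\to\E/\sum_iA_i$ are equivalences, which is to say that coproducts
are disjoint and stable under pullback~\cite{CLW}. It suffices to check this
when every $A_i$ is terminal, since the general case follows by slicing.
Allowing all small coproducts gives the \emph{infinitary} notions.
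Sections~\ref{sec:collapses} and~\ref{sec:part} and Theorem~\ref{thm:regular}
may be read in either sense, with index sets finite or small accordingly.

A cartesian closed category with finite limits and coproducts is distributive.
In a regular distributive category, $\Sub(1)$ is a lattice in which finite meets
distribute over joins, since $\sigma$ preserves finite products and coproducts.
We use Giraud's theorem in this form: an exact, infinitarily extensive category
with a generating family is a Grothendieck topos~\cite[C2.2.8]{Elephant}.

\subsection{Varieties and algebraic theories}\label{sec:varieties}
Fix a set $S$ of sorts. An \emph{$S$-sorted theory} $\T$ has, for each $s\in S$
and each small family of sorts $\vec t=(t_i)_{i\in I}$, a set $T_s(\vec t\,)$ of
operations, with projections and an associative, unital substitution.
Homomorphisms of theories preserve projections and substitution. A theory is
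\emph{finitary} if each operation arises, by adding dummy variables, from one on
a finite subfamily of its inputs.

The models of $\T$ form an \emph{$S$-sorted variety} $\V$; equivalently, this is
a category strictly monadic over $\Set^S$. A functor between varieties is
\emph{concrete} if it commutes with the functors to $\Set^S$. Taking models is a
dual equivalence between theories and varieties with concrete functors. Writing
$P_s$ for the free model on one generator of sort $s$, we have
\begin{equation}\label{eq:theory}
T_s(\vec t\,)=\V\bigl(P_s,\textstyle\sum_iP_{t_i}\bigr).
\end{equation}
The concrete functor induced by $\varphi\colon\T\to\T'$ has a left adjoint,
which sends $P_s$ to $P'_s$ and acts on the sets~\eqref{eq:theory} as $\varphi$.

We shall use the standard recognition theorem for varieties; see~\cite{Vitale}.
A variety is exact and cocomplete, and the $P_s$ form a generating family of
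projectives. Conversely, if $(P_s)_{s\in S}$ is a generating family of
projectives in an exact category $\V$ with small coproducts, then
$X\mapsto(\V(P_s,X))_s$ is an equivalence between $\V$ and the variety of models
of the theory~\eqref{eq:theory}.

\section{Collapses}\label{sec:collapses}

In this section we introduce the categories which will turn out to exhaust the
regular distributive ones.

\begin{Defn}[Collapsing datum, collapse]
A \emph{collapsing datum} $(\E,L,\ell)$ comprises a regular extensive category
$\E$, a lattice $L$ in which finite meets distribute over joins, and a map
$\ell\colon L\to\Sub_\E(1)$ which preserves finite meets and has a right adjoint
$\ell_*$. In the infinitary reading, $L$ is to have all small joins. The
\emph{collapse} $\E[\ell]$ is the full subcategory of $\E\times L$ on the pairs
$(A,u)$ with $\sigma A=\ell u$. Two data are \emph{equivalent} if there are an
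equivalence $\E\simeq\E'$ and an isomorphism $L\cong L'$ commuting with $\ell$
and $\ell'$.
\end{Defn}

When $\E$ is a Grothendieck topos and $L$ is a frame, the conditions on $\ell$
say just that it is a frame homomorphism.

\begin{Ex}\label{ex:collapses}
If $\ell$ is invertible then $\E[\ell]\simeq\E$. If $\E$ is the degenerate topos
then $\E[\ell]\simeq L$. If $\E$ is a non-degenerate topos and $L=\{0,1\}$, we
obtain Johnstone's two-valued collapse.

Now take $\E=\Set$ and $L=\{0<m<1\}$, with $\ell m=1$. Then $\E[\ell]$ is
equivalent to the category of functions $a\colon X\to Y$ which are bijective or
have empty domain. This is the two-sorted variety with operations $a$ and
$c\colon X\times Y\to X$, and equations $a(c(x,y))=y$ and $c(x',a(x))=x$. By the
uniqueness in Theorem~\ref{thm:regular} below, it is not a collapse along any
injective $\ell$.
\end{Ex}

\begin{Prop}\label{prop:collapse}
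Let $(\E,L,\ell)$ be a collapsing datum.
\begin{enumerate}[(i)]
\item $\E[\ell]$ is closed in $\E\times L$ under finite products and coproducts.
It is coreflective, the coreflection of $(A,u)$ being
\begin{equation}\label{eq:corefl}
(A\times\ell v,\,v)\qquad\text{where } v=u\wedge\ell_*\sigma A.
\end{equation}
\item $\E[\ell]$ is regular and distributive. Its regular epimorphisms are the
maps $(A,u)\to(B,u)$ with $A\to B$ a regular epimorphism; and $(Q,u)$ is
projective just when $Q$ is.
\item If $\E$ is exact then so is $\E[\ell]$.
\item If $\E$ is cartesian closed and $L$ is a Heyting algebra, then $\E[\ell]$
is cartesian closed.
\end{enumerate}
\end{Prop}

\begin{proof}
For (i), both $\sigma$ and $\ell$ preserve finite products and coproducts. The
pair~\eqref{eq:corefl} lies in $\E[\ell]$ because $\ell v\leqslant\sigma A$. If
$(B,w)\in\E[\ell]$ maps to $(A,u)$, then $w\leqslant u$ and
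$\ell w=\sigma B\leqslant\sigma A$. So $w\leqslant v$, and the map factors
uniquely through~\eqref{eq:corefl}.

By (i), $\E[\ell]$ has finite limits and is distributive. Call a map a
\emph{surjection} if it has the form described in (ii). Kernel pairs, and
pullbacks of surjections, are computed as in $\E\times L$, because the objects
so computed have the right supports. Hence each surjection is the coequaliser of
its kernel pair, and surjections are stable under pullback. Any
$f\colon(A,u)\to(B,w)$ factors as a surjection onto $(\operatorname{im}f,u)$
followed by a monomorphism. So $\E[\ell]$ is regular, and its regular
epimorphisms are the surjections. Those onto $(Q,u)$ correspond to the regular
epimorphisms onto $Q$ in $\E$, which gives the claim about projectives.

For (iii), an equivalence relation $(R,w)\rightrightarrows(A,u)$ has $w=u$, by
reflexivity. The map $R\to A\times A$ is monic in $\E$, as kernel pairs are
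computed there. The pullback expressing transitivity is also computed there,
since the projections are split epimorphisms. So $R$ is an equivalence relation
in $\E$, and $(R,u)$ is the kernel pair of $(A,u)\to(A/R,u)$.

For (iv), the category $\E\times L$ is cartesian closed, and by (i) the
coreflections of its exponentials are exponentials in $\E[\ell]$.
\end{proof}

\section{The extensive part of a distributive category}\label{sec:part}

We now explain how to recover $\E$ from $\E[\ell]$. An object $A$ of $\E$ may
not appear in the collapse, but $A+1$ always does, and it comes with a map to
$1+1$ from which $A$ can be read off. Throughout this section, $\C$ is any
distributive category, and ``element'' means generalised element.

\subsection{Conditionals}
We abbreviate $I\cdot1$ to $I$, and write $2=\{\top,\bot\}$. By distributivity,
a map out of $W\times\sum_iX_i$ can be defined, and two such maps compared, on
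each $W\times X_i$ separately; we call this arguing \emph{by cases}. Given
elements $t\colon Z\to I$ and $x_i\colon Z\to X$, the \emph{conditional}
$t(\lambda i.\,x_i)$ is the composite
\[
Z\xrightarrow{(t,\id)}I\times Z\cong I\cdot Z\xrightarrow{\langle x_i\rangle}X.
\]
For $I=2$ we write it as $b(x,y)$. Every map of $\C$ commutes with conditionals.
An identity between conditionals can be proved by treating $t$ as an independent
variable, checking each of its constant values, and then substituting for it. In
this way we obtain, for example,
\begin{gather*}
b(x,x)=x,\qquad b(b(x,y),z)=b(x,z)=b(x,b(y,z)),\\
b(\top,\bot)=b(b,\bot)=b,\qquad b(b,\top)=\top,\qquad b(\bot,b)=\bot.
\end{gather*}
If $X$ has a chosen point $0$, we put $b\cdot x=b(x,0)$. More generally, for $t$
in $I+1$ we write $t\cdot(\lambda i.\,x_i)$ for the conditional with value $x_i$
at $i\in I$ and value $0$ at the extra point $*$. The chosen point of $2$ is
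$\bot$, and that of any $X+1$ is $*$.

\begin{Defn}[Extensive part]
The \emph{extensive part} $\EC$ is the full subcategory of $\C/2$ on those
$p\colon A\to2$ whose pullback along $\bot\colon1\to2$ is terminal in $\C$.
\end{Defn}

We use the letter $p$ for every structure map. An object $A$ of $\EC$ has a
point $0$, which is its only element over $\bot$; so maps in $\EC$ preserve $0$.

\begin{Lemma}\label{lem:eq}
Let $p\colon W\to2$ and $0\colon1\to W$ satisfy $p0=\bot$.
\begin{enumerate}[(i)]
\item $W$ lies in $\EC$ just when $pw\cdot w=w$ for all elements $w$.
\item In general, $w\mapsto pw\cdot w$ is an idempotent over $2$, whose
subobject of fixed points $W^\circ$ lies in $\EC$. For $B\in\EC$, restriction is
a bijection from maps $W\to B$ over $2$ to maps $W^\circ\to B$ over $2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If the identity in (i) holds and $pw=\bot$, then $w=0$. Conversely, let
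$W\in\EC$ and put $b=pw$. Then $p(b(0,w))=b(\bot,b)=\bot$, so $b(0,w)=0$, and
$b\cdot w=b(w,b(0,w))=w$.

For (ii), with $b=pw$ we have $p(b\cdot w)=b(b,\bot)=b$ and
$b\cdot(b\cdot w)=b\cdot w$. So the map is an idempotent over $2$, and
$W^\circ\in\EC$ by (i). Any $f\colon W\to B$ over $2$ preserves $0$, so that
$f(b\cdot w)=b\cdot fw=fw$ by (i). The bijection follows.
\end{proof}

For $X\in\C$, let $NX$ be $X+1$, with $p\iota x=\top$ and $p(*)=\bot$. It lies
in $\EC$ by Lemma~\ref{lem:eq}(i), checked by cases. For $A\in\EC$, let
$GA\subseteq A$ be the pullback along $\top$. Maps $NX\to A$ over $2$ correspond
to maps $X\to GA$, so we have an adjunction
\[
N\colon\C\rightleftarrows\EC\colon G,\qquad N\dashv G,
\]
whose unit and counit we call $\eta$ and $\varepsilon$.

\subsection{Properties of the extensive part}

\begin{Prop}\label{prop:ext}
The category $\EC$ is extensive.
\end{Prop}

\begin{proof}
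Pullback along $\bot$ preserves limits, so $\EC$ is closed under finite limits
in $\C/2$. Its terminal object is $N1=2$. As $N$ is a left adjoint, the $I$-fold
copower of this object is $NI=I+1$, with coprojections $\nu_i\colon2\to I+1$.
Let $\delta_i\colon I+1\to2$ be $\top$ at $i$ and $\bot$ elsewhere, so that
$\delta_i\nu_i=\id$ and $\nu_i\delta_it=\delta_it\cdot t$.

\emph{Step 1: if $q\colon A\to I+1$ is in $\EC$, then $A$ is the coproduct of
the pullbacks $A_i$ of $q$ along the $\nu_i$.} The subobject $A_i\subseteq A$
consists of those $a$ with $qa=\nu_ipa$. Define
\[
e_ia=\delta_i(qa)\cdot a.
\]
Then $qe_ia=\nu_i\delta_iqa$, so that $e_ia\in A_i$ and $pe_ia=\delta_iqa$. If
$a\in A_i$, then $\delta_iqa=pa$ and so $e_ia=a$. Thus $e_i$ is an idempotent in
$\C$ with image $A_i$.

Given maps $f_i\colon A_i\to B$ in $\EC$, define
$fa=qa\cdot(\lambda i.\,f_ie_ia)$. By cases on $t$ and $b$ we have the
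identities
\[
t\cdot(\lambda i.\,\delta_it)=pt,\qquad
\nu_jb\cdot(\lambda i.\,y_i)=b\cdot y_j,\qquad
t\cdot(\lambda i.\,\delta_it\cdot a)=pt\cdot a.
\]
The first gives $pfa=pqa=pa$, so that $f$ is in $\EC$. The second gives
$fa=pa\cdot f_ja=f_ja$ for $a\in A_j$. The third gives
$a=qa\cdot(\lambda i.\,e_ia)$, so that a map out of $A$ in $\EC$ is determined
by its restrictions to the $A_i$.

\emph{Step 2: every family $(A_i)$ in $\EC$ arises in this way.} Form
$W=(\sum_iA_i)+1$ in $\C$. Define $q\colon W\to I+1$ by $q\iota_ia=\nu_ipa$ and
$q(*)=*$, and regard $W$ as lying over $2$ via $pq$. Put $A=W^\circ$. The
formula $k_ia=pa\cdot\iota_ia$ defines a map $k_i\colon A_i\to A$ in $\EC$. Let
$r_i\colon W\to A_i$ be the identity on the $i$th summand and constant at $0$ on
the others. Then $r_ik_ia=pa\cdot a=a$, while by cases on $w$ we have
$k_ir_iw=\delta_i(qw)\cdot w$. So $k_i$ identifies $A_i$ with the image of the
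idempotent $e_i$ on $A$, which is the pullback of $q$ along $\nu_i$.

The two steps show that coproducts exist in $\EC$. They also show that the
coproduct functor $\EC^I\to\EC/NI$ and its right adjoint, given by pullback,
have invertible unit and counit. So $\EC$ is extensive.
\end{proof}

\begin{Prop}\label{prop:inherit}
If $\C$ is regular, exact or cartesian closed, then so is $\EC$. In the regular
case, a map of $\EC$ is a regular epimorphism just when it is one in $\C$.
\end{Prop}

\begin{proof}
If $\C$ is regular, then pullback along $\bot$ preserves regular epimorphisms,
and a regular quotient of $1$ is terminal. So $\EC$ is closed in $\C/2$ under
regular quotients as well as finite limits. This proves the claims about
regularity and exactness.

Let $\C$ be cartesian closed, and $A,B\in\EC$. Let $E\subseteq2\times B^A$
consist of those $(b,f)$ with $p(fa)=b\wedge pa$ for all $a$; it is the
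equaliser of two maps into $2^A$. Regard $E$ as lying over $2$ via $b$. When
$b=\bot$ the condition says that $f$ is constant at $0$, so $E\in\EC$.

For $C\in\EC$, maps $C\to E$ in $\EC$ correspond to maps $W\to B$ over $2$,
where $W=C\times A$ and $p(c,a)=pc\wedge pa$. By Lemma~\ref{lem:eq}(ii), these
correspond to maps $W^\circ\to B$. The idempotent on $W$ is
$(c,a)\mapsto(pa\cdot c,\,pc\cdot a)$, whose fixed points are the pairs with
$pc=pa$. So $W^\circ$ is the product of $C$ and $A$ in $\EC$. These bijections
are natural in $C$, so $E$ is the required exponential.
\end{proof}

The adjunction $N\dashv G$ need not be an equivalence. The next lemma says that
its unit and counit become invertible in the presence of a suitable element.

\begin{Lemma}\label{lem:key}
Let $X,Z\in\C$ and $A,B\in\EC$.
\begin{enumerate}[(i)]
\item $N$ preserves finite products.
\item If there is a map $Z\to X$, then $\eta_X\times Z$ is invertible in $\C$.
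\item If there is a map $B\to NGA$, then $\varepsilon_A\times B$ is invertible
in $\EC$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), we know that $N1$ is terminal. The canonical map
$j\colon(X\times Z)+1\to(X+1)\times(Z+1)$ has a retraction $\mu$, which sends
$(\iota x,\iota z)$ to $\iota(x,z)$ and the other three cases to $*$. By cases,
$j\mu(v,w)=(pw\cdot v,\,pv\cdot w)$. So $j$ is an isomorphism onto the subobject
where $pv=pw$, which is the product in $\EC$.

For (ii) we may take $Z=X$, since the general case is a pullback of this one.
Define $\tau\colon(X+1)\times X\to X$ by $\tau(\iota x_1,x)=x_1$ and
$\tau(*,x)=x$. By cases, $\iota\tau(w,x)=pw(w,\iota x)$, which equals $w$ when
$pw=\top$. So $(w,x)\mapsto(\tau(w,x),x)$ is inverse to $\eta_X\times X$.

For (iii) we may likewise take $B=NGA$. Define $\theta\colon A\times B\to B$,
with the product formed in $\C$, by
\[
\theta(a,\iota x)=\iota\bigl(pa(a,x)\bigr),\qquad\theta(a,*)=*.
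\]
Here $pa(a,x)$ lies in $GA$ because $pa(pa,\top)=\top$. By cases on $v$ and $w$
in $B$, we have $p\theta(a,w)=pw$ and
\[
\varepsilon\theta(a,w)=pw\cdot pa(a,\varepsilon w),\qquad
\theta(\varepsilon v,w)=pw\cdot pv(v,w).
\]
If $pa=pw$, the first right-hand side is $pa\cdot a=a$. If $pv=pw$, the second
is $pv\cdot v=v$. So $(a,w)\mapsto(\theta(a,w),w)$ is inverse to
$\varepsilon_A\times B$ in $\EC$.
\end{proof}

\section{The structure theorem}

We can now show that collapses account for all regular distributive categories,
and then specialise to the exact case.

\begin{Thm}\label{thm:regular}
A category $\C$ is regular and distributive if and only if it is equivalent to a
collapse $\E[\ell]$. The datum $(\E,L,\ell)$ is unique up to equivalence.
Moreover, $\C$ is exact just when $\E$ is exact; and $\C$ is cartesian closed
just when $\E$ is cartesian closed and $L$ is a Heyting algebra.
\end{Thm}

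\begin{proof}
Collapses are regular and distributive by Proposition~\ref{prop:collapse}.
Conversely, let $\C$ be regular and distributive. Take $\E=\EC$, which is
regular and extensive, and $L=\Sub_\C(1)$. Both $N$ and $G$ preserve finite
products, and hence subterminal objects. So $N$ restricts to a
finite-meet-preserving map $\ell\colon L\to\Sub_\E(1)$ with a right adjoint.
Since $N$ also preserves regular epimorphisms, $\sigma NX=\ell\sigma X$. We thus
have a functor
\[
K\colon\C\to\E[\ell],\qquad KX=(NX,\sigma X),
\]
with right adjoint $(A,u)\mapsto GA\times u$.

The unit at $X$ is $\eta_X\times\sigma X$. Its pullback along the regular
epimorphism $GNX\times X\to GNX\times\sigma X$ is $\eta_X\times X$, which is
invertible by Lemma~\ref{lem:key}(ii). So the unit is invertible.

For the counit at $(A,u)$, put $X=GA\times u$. The map $A\to Nu=u+1$ is a
regular epimorphism in $\E$, hence in $\C$. As $Nu\to2$ is monic, the pullback
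of this map along $\iota\colon u\to u+1$ is $X\to u$. So $\sigma X=u$, and the
second component of the counit is invertible. By Lemma~\ref{lem:key}(i), the
first component is $\varepsilon_A\times Nu$. Its pullback along the regular
epimorphism $A\times NX\to A\times Nu$ is $\varepsilon_A\times NX$, which is
invertible by Lemma~\ref{lem:key}(iii). So the counit is invertible, and $K$ is
an equivalence.

For uniqueness, we show that applying this construction to $\C=\E[\ell]$ returns
$(\E,L,\ell)$. The subterminal objects of $\E[\ell]$ are the pairs $(\ell u,u)$,
so they form the lattice $L$. By extensivity, an object over $2=(1+1,1)$ has the
form $(A_\top+A_\bot,u)$, and its pullback along $\bot$ is the coreflection of
$(A_\bot,u)$. By~\eqref{eq:corefl}, this is terminal just when $u=1$ and
$A_\bot\cong1$. So $A\mapsto(A+1,1)$ is an equivalence $\E\to\EC$, and it sends
$\ell u$ to $N(\ell u,u)$, as required.

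The last assertions follow from Propositions~\ref{prop:collapse}
and~\ref{prop:inherit}, since the subterminal objects of a cartesian closed
category are closed under exponentials.
\end{proof}

\begin{Lemma}\label{lem:gen}
Let $(\E,L,\ell)$ be an infinitary collapsing datum, and let
$(Q_s,u_s)_{s\in S}$ generate $\E[\ell]$. Then every element of $L$ is a join of
elements $u_s$, and the summands of the $Q_s$ generate $\E$.
\end{Lemma}

\begin{proof}
For the first claim, write $(\ell u,u)$ as a regular quotient of a coproduct of
generators. For the second, do the same for $(A+1,1)$, and pull back the
resulting map $\sum_iQ_{s_i}\to A+1$ along $A\to A+1$. The summands of $Q_s$
form a set, being classified by maps $Q_s\to1+1$.
\end{proof}

\begin{Thm}\label{thm:giraud}
The following are equivalent for a category $\C$:
\begin{enumerate}[(i)]
\item $\C$ is exact and cartesian closed, and has small coproducts and a
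generating family;
\item $\C$ is exact and infinitarily distributive, and has a generating family;
\item $\C\simeq\E[\ell]$ for a Grothendieck topos $\E$ and a frame homomorphism
$\ell\colon L\to\Sub_\E(1)$.
\end{enumerate}
The datum in (iii) is unique up to equivalence. Such a $\C$ is equivalent to a
many-sorted variety just when $\E$ has a generating family of projectives.
\end{Thm}

\begin{proof}
Clearly (i) implies (ii). Given (ii), Theorem~\ref{thm:regular} gives an
essentially unique datum with $\C\simeq\E[\ell]$, in which $\E$ is exact and
infinitarily extensive. By Lemma~\ref{lem:gen}, $L$ is small and $\E$ has a
generating family. So $L$ is a frame, and $\E$ is a Grothendieck topos by
Giraud's theorem.

Given (iii), everything in (i) follows from Proposition~\ref{prop:collapse}
except the generating family. Let $\mathcal G$ be a generating set in $\E$, and
for $H\subseteq\mathcal G$ let $W_H$ be the coproduct of the members of $H$. We
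claim that the pairs $(W_H,u)$ with $\sigma W_H=\ell u$ generate $\E[\ell]$.
Given $(A,u)$, let $H$ consist of the members of $\mathcal G$ which admit a map
to $A$. Then there is at least one map $W_H\to A$, and every map from a member
of $\mathcal G$ to $A$ extends to $W_H$. So the maps $W_H\to A$ are jointly
epimorphic, $\sigma W_H=\ell u$, and $(A,u)$ is a regular quotient of a copower
of $(W_H,u)$.

If the members of $\mathcal G$ are projective then so are the $(W_H,u)$, and
$\C$ is equivalent to a variety by the recognition theorem of
Section~\ref{sec:varieties}. Conversely, suppose that projectives $(Q_s,u_s)$
generate $\E[\ell]$. Then the $Q_s$ are projective, hence so are their summands,
and these generate $\E$ by Lemma~\ref{lem:gen}.
\end{proof}

Stronger closure properties can be read off from $\ell$. In particular, the
first part of the next result tells us when a many-sorted variety is a topos.

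\begin{Prop}\label{prop:lcc}
Let $\E$ be a Grothendieck topos, $\ell\colon L\to\Sub_\E(1)$ a frame
homomorphism, and $d=\ell_*0$.
\begin{enumerate}[(i)]
\item $\E[\ell]$ is a topos just when $\ell$ is invertible.
\item $\E[\ell]$ is locally cartesian closed just when $\ell$ is a closed
quotient, meaning that $\ell\ell_*=\id$ and $\ell_*\ell u=u\vee d$ for all $u$.
\end{enumerate}
\end{Prop}

\begin{proof}
A topos is its own collapse along the identity, so (i) follows from the
uniqueness in Theorem~\ref{thm:regular}.

For (ii), suppose first that $\E[\ell]$ is locally cartesian closed, so that
coproducts are stable under pullback. Let $a\in\Sub_\E(1)$, and pull back the
two coprojections along $(1+a,1)\to(1+1,1)$. By~\eqref{eq:corefl} we obtain
$(1,1)$ and $(\ell\ell_*a,\ell_*a)$, so $\ell\ell_*a=a$. Next, let $u\in L$ and
$w=\ell_*\ell u$, and consider the map
$(\ell u,w)\to(\ell u,u)+(1,1)$ given by the first coprojection of $\E$. The two
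coprojections pull back along it to $(\ell u,u)$ and $(0,d)$, so $w=u\vee d$.

Conversely, suppose that $\ell$ is a closed quotient, and consider the functor
\[
\E[\ell]\to\E\times\{x\in L:x\leqslant d\},\qquad(A,u)\mapsto(A,u\wedge d).
\]
It preserves colimits. It reflects isomorphisms, since $u$ is determined by
$u\wedge d$ and $u\vee d=\ell_*\sigma A$. It also preserves pullbacks. Indeed, a
pullback formed in $\E\times L$ is a pair $(A,u)$ with
$\sigma A\leqslant\ell u$, and then in~\eqref{eq:corefl} we have
$\ell v=\sigma A$ and $v\wedge d=u\wedge d$. Colimits are stable under pullback
in the codomain of this functor, and hence in $\E[\ell]$.

Being coreflective in $\E\times L$, the category $\E[\ell]$ is cocomplete and
co-well-powered, and it has a generating family. The same holds for its slices,
so the pullback functors have right adjoints by the special adjoint functor
theorem.
\end{proof}

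\section{Boolean restriction categories}\label{sec:brc}

Our next task is to describe algebraically the toposes which arise from
varieties. The definition below is the many-object form of the Grothendieck
Boolean restriction monoids of~\cite{G2}; for the finitary notion,
see~\cite{CM}.

A \emph{partition} of a Boolean algebra is a set of pairwise disjoint non-zero
elements with join $1$; we allow $0=1$, and write $b'$ for the complement of
$b$. As in~\cite{G1}, a \emph{zero-dimensional topology} is a set $\J$ of
partitions which includes the finite ones and has two closure properties.
\begin{itemize}
\item \emph{Refinement}: if $P\in\J$, and $P_b\in\J$ for each $b\in P$, then the
non-zero meets $b\wedge c$ with $b\in P$ and $c\in P_b$ form a member of $\J$.
\item \emph{Merging}: if $P\in\J$ is divided into non-empty blocks, then each
block has a join, and these joins form a member of $\J$.
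\end{itemize}

In a restriction category we write composition in diagrammatic order, so that
$fg$ means $f$ followed by $g$. A \emph{restriction category}~\cite{CL1} assigns
to each $f\colon s\to t$ its \emph{domain} $f^+\colon s\to s$, subject to
\[
f^+f=f,\qquad f^+g^+=g^+f^+,\qquad(f^+g)^+=f^+g^+,\qquad fh^+=(fh)^+f.
\]
Its hom-sets are ordered by $f\leqslant g$ when $f=f^+g$. The maps below $1_s$
are those with $f=f^+$; they form a meet-semilattice $B_s$ under composition.

\begin{Defn}[Grothendieck Boolean restriction category]
Let $\R$ be a small restriction category in which each $B_s$ is a Boolean
algebra equipped with a zero-dimensional topology $\J_s$. A family of maps
$(f_i\colon s\to t_i)$ is \emph{admissible} if the $f_i^+$ are pairwise disjoint
and the non-zero ones belong to a single member of $\J_s$. We call $\R$ a
\emph{Grothendieck Boolean restriction category} if:
\begin{enumerate}[(i)]
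\item $(gf_i)$ is admissible whenever $(f_i)$ is;
\item every admissible family of parallel maps, including the empty family, has
a join, and
\[
\textstyle(\bigvee f_i)^+=\bigvee f_i^+,\qquad
g(\bigvee f_i)h=\bigvee gf_ih.
\]
\end{enumerate}
A \emph{row} from $s$ to $(t_i)$ is an admissible family $(f_i\colon s\to t_i)$
with $\bigvee f_i^+=1$.
\end{Defn}

By refinement, $(f_ih_i)$ is admissible whenever $(f_i)$ is. By merging, an
admissible family becomes a row on adjoining the extra entry
$(\bigvee f_i^+)'\colon s\to s$.

Let $(Q_s)_{s\in S}$ be objects of a Grothendieck topos $\E$. We obtain a
Grothendieck Boolean restriction category $\R(\E,Q)$ with object set $S$ as
follows. Its maps $s\to t$ are the partial maps from $Q_s$ to $Q_t$ defined on a
summand, or equivalently the maps $Q_s\to Q_t+1$. Then $B_s$ is the algebra of
summands of $Q_s$, and we let $\J_s$ consist of the coproduct decompositions of
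$Q_s$ into non-zero summands. Joins are given by copairing, and the axioms all
follow from extensivity. Extensivity also gives a bijection
\begin{equation}\label{eq:rows}
\E\bigl(Q_s,\textstyle\sum_iQ_{t_i}\bigr)\cong\{\text{rows from $s$ to $(t_i)$}\},
\end{equation}
under which composition becomes multiplication of matrices, with join as
addition.

\begin{Prop}\label{prop:site}
Every Grothendieck Boolean restriction category $\R$ is isomorphic to some
$\R(\E,Q)$ in which the $Q_s$ are projective and their summands generate $\E$.
\end{Prop}

\begin{proof}
Let $\A$ have as objects the pairs $(s,b)$ with $b\in B_s$, and as maps
$(s,b)\to(t,c)$ those $f\colon s\to t$ with $f^+=b$ and $fc=f$. For
$c\leqslant b$ we have a monomorphism $c\colon(s,c)\to(s,b)$, whose pullback
along $f\colon(r,a)\to(s,b)$ is $(r,(fc)^+)$.

Say that $(s,b)$ is \emph{covered} by the $(s,b_i)$ when $(b_i)$ is an
admissible family in $B_s$ with join $b$. Covers are stable under pullback by
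axioms (i) and (ii), and under composition by refinement. So the sieves
containing a cover form a Grothendieck topology; let $\E$ be its topos of
sheaves. Distinct members of a cover meet in $(s,0)$, which has an empty cover.
Hence a presheaf $F$ is a sheaf just when
\begin{equation}\label{eq:sheaf}
F(s,b)\longrightarrow\textstyle\prod_iF(s,b_i)
\end{equation}
is bijective for every cover.

Representables are sheaves: a family of maps $f_i\colon(s,b_i)\to(t,c)$ is the
restriction of $\bigvee f_i$, and any $f\colon(s,b)\to(t,c)$ is the join of the
$b_if$. So we have a full embedding $y\colon\A\to\E$, which
by~\eqref{eq:sheaf} turns covers into coproduct decompositions. Put
$Q_s=y(s,1)$. Each $y(s,b)$ is a summand of $Q_s$, and these generate $\E$. Each
$Q_s$ is projective: an element at $(s,1)$ lifts through an epimorphism of
sheaves over some cover, and the lifts glue by~\eqref{eq:sheaf}.

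Now let $Q_s=\sum_kZ_k$ be any coproduct decomposition. There are a cover
$(b_i)$ of $(s,1)$ and a function $\alpha$ with
$y(s,b_i)\subseteq Z_{\alpha(i)}$. By merging, the elements
$c_k=\bigvee_{\alpha(i)=k}b_i$ also form a cover. We have
$y(s,c_k)\subseteq Z_k$, and as both families decompose $Q_s$, these inclusions
are equalities. Since $y$ is fully faithful, $b\mapsto y(s,b)$ is therefore an
isomorphism from $B_s$ to the algebra of summands of $Q_s$, and it matches
$\J_s$ with the coproduct decompositions.

Finally, the maps $y(s,b)\to Q_t$ are the $f\in\R(s,t)$ with $f^+=b$. By the
description of pullbacks in $\A$, they compose as partial maps just as they do
in $\R$. So $\R\cong\R(\E,Q)$.
\end{proof}

\section{Coverings and many-sorted theories}

It remains to describe the frame $L$ in terms of the sorts, and to say how it
must interact with $\R$. Given a relation $s\cov U$ between elements and subsets
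of $S$, we write $s\preceq t$ for $s\cov\{t\}$.

\begin{Defn}[Covering]\label{def:covering}
Let $\R$ be a Grothendieck Boolean restriction category with object set $S$. A
\emph{covering} of $\R$ is a relation $\cov$ such that:
\begin{enumerate}[(C1)]
\item if $s\in U$ then $s\cov U$; and if $s\cov U$, and $t\cov V$ for all
$t\in U$, then $s\cov V$;
\item if $s\cov U$, then
$s\cov\{r: r\preceq s\text{ and }r\preceq t\text{ for some }t\in U\}$;
\item if $s\cov U$, then there is a row from $s$ to the family $(t)_{t\in U}$;
\item for each $f\colon s\to t$ in $\R$, there are an admissible family
$(g_i\colon s\to r_i)$ and maps $h_i\colon r_i\to s$ such that
$r_i\preceq s$, $r_i\preceq t$ and $f^+=\bigvee g_ih_i$.
\end{enumerate}
A \emph{homomorphism} $(\R,\cov)\to(\R',\cov')$ is an identity-on-objects
functor preserving domains, admissible families and their joins, and such that
$s\cov U$ implies $s\cov'U$. We write $\mathrm{Cov}_S$ for the resulting
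category.
\end{Defn}

Axioms (C1) and (C2) are those of a formal topology~\cite{Sambin}, and present
the frame. Axioms (C3) and (C4) tie it to $\R$.

\begin{Defn}[Theory of a covering]\label{def:theory}
The $S$-sorted theory $\T(\R,\cov)$ has
\[
T_s(\vec t\,)=
\begin{cases}
\{\text{rows from $s$ to $\vec t\,$}\}&\text{if }s\cov\{t_i:i\in I\},\\
\varnothing&\text{otherwise.}
\end{cases}
\]
The $i$th projection has entry $1$ in place $i$ and $0$ elsewhere. Substituting
rows $(g_{ij})_j$ into a row $(f_i)_i$ gives the row $(\bigvee_if_ig_{ij})_j$.
\end{Defn}

The next result shows, in particular, that this is a theory.

\begin{Prop}\label{prop:sound}
For each $(\R,\cov)\in\mathrm{Cov}_S$, Definition~\ref{def:theory} gives a
theory whose variety of models is cartesian closed.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:site} we may take $\R=\R(\E,Q)$, where the $Q_s$ are
projective and their summands generate.

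Call $U\subseteq S$ \emph{closed} if $s\cov U$ implies $s\in U$. By (C1), the
closed sets form a complete lattice $L$, in which meets are intersections and
joins are the closures $\overline U=\{s:s\cov U\}$ of unions. If $V$ and the
$U_k$ are closed, and $s\in V$ satisfies $s\cov\bigcup_kU_k$, then
$s\cov\bigcup_k(V\cap U_k)$ by (C2). So $L$ is a frame. Put
$u_s=\overline{\{s\}}$.

For $U\subseteq S$, define $\ell U=\bigvee_{t\in U}\sigma Q_t$. By (C3)
and~\eqref{eq:rows} we have $\ell\overline U=\ell U$. So
$\ell\colon L\to\Sub_\E(1)$ preserves joins, and $\ell u_s=\sigma Q_s$. It
preserves the top element because the summands of the $Q_s$ generate. We next
prove:
\begin{enumerate}
\item[$(*)$] \emph{If $U$ is closed, and $Z$ is a summand of $Q_s$ with
$\sigma Z\leqslant\ell U$, then $Z$ admits a jointly epimorphic family of maps
from summands of objects $Q_r$ with $r\in U\cap u_s$.}
\end{enumerate}
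As $Z$ is projective, the map $Z\to\ell U$ lifts to $\sum_{t\in U}Q_t$. So $Z$
is a coproduct of domains of maps $f\colon s\to t$ with $t\in U$, and we may
assume that it is one such domain. Take $g_i$ and $h_i$ as in (C4); then
$r_i\in U\cap u_s$. Each $h_if^+$ is a map from a summand of $Q_{r_i}$ into $Z$.
These maps are jointly epimorphic, since $\bigvee g_i(h_if^+)=f^+$. This
proves~$(*)$.

Let $U$ and $V$ be closed. The object $\ell U\wedge\ell V$ is covered by
summands of objects $Q_s$. By $(*)$ we may arrange that each $s$ lies in $U$,
and by $(*)$ again that each lies in $U\cap V$. So
$\ell U\wedge\ell V\leqslant\ell(U\cap V)$, and $\ell$ is a frame homomorphism.

By Proposition~\ref{prop:collapse}, $\E[\ell]$ is exact and cartesian closed
with small coproducts, and the objects $P_s=(Q_s,u_s)$ are projective. We claim
that they generate. Let $(A,U)\in\E[\ell]$. For each $s\in U$, the map
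$Q_s\to\ell U$ lifts to $A$; and hence any map to $A$ from a summand of $Q_s$
extends to $Q_s$. By $(*)$, the maps $Q_s\to A$ with $s\in U$ are thus jointly
epimorphic. As also $U=\bigvee_{s\in U}u_s$, they exhibit $(A,U)$ as a regular
quotient of a coproduct of objects $P_s$.

So $\E[\ell]$ is equivalent to the variety of models of the
theory~\eqref{eq:theory}. A map $P_s\to\sum_iP_{t_i}$ is a map
$Q_s\to\sum_iQ_{t_i}$, subject to the condition
$u_s\leqslant\bigvee_iu_{t_i}$, that is, $s\cov\{t_i\}$. By~\eqref{eq:rows},
this theory is $\T(\R,\cov)$.
\end{proof}

\begin{Prop}\label{prop:complete}
Every $S$-sorted theory whose variety is cartesian closed is isomorphic to some
$\T(\R,\cov)$.
\end{Prop}

\begin{proof}
By Theorem~\ref{thm:giraud} we may replace the variety by a collapse $\E[\ell]$
of a Grothendieck topos. Write its free models as $P_s=(Q_s,u_s)$; the $Q_s$ are
projective. Put $\R=\R(\E,Q)$, and define $s\cov U$ to mean
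$u_s\leqslant\bigvee_{t\in U}u_t$. By~\eqref{eq:theory} and~\eqref{eq:rows}, the
theory has the form given in Definition~\ref{def:theory}. So we need only check
that $\cov$ is a covering.

Axiom (C1) is clear. If $s\cov U$ then $u_s=\bigvee_{t\in U}u_s\wedge u_t$, and
each $u_s\wedge u_t$ is a join of elements $u_r$ by Lemma~\ref{lem:gen}; this
gives (C2). Moreover, $Q_s$ then maps to the support of $\sum_{t\in U}Q_t$, and
lifting this map gives (C3).

For (C4), choose a regular epimorphism $\sum_iP_{r_i}\to P_s\times P_t$. Then
$r_i\preceq s$ and $r_i\preceq t$, and the first projection gives maps
$h_i\colon Q_{r_i}\to Q_s$. Let $f\colon s\to t$ have domain $Z\subseteq Q_s$.
As $Z$ is projective, the graph $Z\to Q_s\times Q_t$ of $f$ lifts to a map
$Z\to\sum_iQ_{r_i}$. This amounts to an admissible family
$(g_i\colon s\to r_i)$, and it satisfies $\bigvee g_ih_i=f^+$.
\end{proof}

A homomorphism in $\mathrm{Cov}_S$ acts on rows entry by entry, and so induces a
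homomorphism of theories. We can now prove the classification theorem.

\begin{Thm}\label{thm:main}
The functor $(\R,\cov)\mapsto\T(\R,\cov)$ is an equivalence between
$\mathrm{Cov}_S$ and the category of $S$-sorted theories whose varieties are
cartesian closed. Thus $\mathrm{Cov}_S$ is dually equivalent to the category of
cartesian closed $S$-sorted varieties and concrete functors.

The theory $\T(\R,\cov)$ is finitary just when every $\J_s$ consists of the
finite partitions, and $s\cov U$ always implies $s\cov U_0$ for some finite
$U_0\subseteq U$.
\end{Thm}

\begin{proof}
The functor is well defined and essentially surjective by
Propositions~\ref{prop:sound} and~\ref{prop:complete}. It is faithful, since
each $f\colon s\to t$ is the first entry of the operation
$\hat f=(f,(f^+)')\in T_s(t,s)$.

For fullness, let $\varphi\colon\T(\R,\cov)\to\T(\R',\cov')$ be a homomorphism.
Let $F\colon\V\to\V'$ be the induced left adjoint between the varieties, which
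we identify with the collapses in the proof of Proposition~\ref{prop:sound}.
Since $P_t+1=(Q_t+1,1)$, we have $\R(s,t)=\V(P_s,P_t+1)$, with composition that
of the Kleisli category of $(\thg)+1$. Define $\Phi f$ to be the composite
\[
P'_s\xrightarrow{Ff}P'_t+F1\xrightarrow{\id+!}P'_t+1.
\]
As $F$ preserves coproducts, $\Phi$ is a functor $\R\to\R'$. The $i$th entry of
an operation is its composite with the map $\sum_jP_{t_j}\to P_{t_i}+1$ which
sends all but the $i$th summand to $1$. Hence $\varphi$ acts on operations by
applying $\Phi$ to each entry. It remains to show that $\Phi$ is a homomorphism.

For $b\in B_s$, the operation $(b,b')$ becomes the identity when its two
variables are identified. So $(\Phi b,\Phi(b'))$ is a row with join $1$, and its
entries are complementary elements of $B'_s$. For any $f$, applying $\varphi$ to
$\hat f$ now shows that $((\Phi f)^+)'=\Phi((f^+)')=\Phi(f^+)'$. So $\Phi$
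preserves domains.

An admissible family $(f_i)$ with source $s$ becomes an operation on adjoining
the entry $(\bigvee f_i^+)'$ of sort $s$; so $(\Phi f_i)$ is admissible. If the
$f_i$ all have target $t$, then substituting a single variable of sort $t$ for
their variables gives the operation $\hat f$ with $f=\bigvee f_i$. As $\varphi$
preserves this substitution, $\Phi f=\bigvee\Phi f_i$. Finally, if $s\cov U$
then by (C3) there is an operation with inputs $(t)_{t\in U}$ and output $s$.
Its image under $\varphi$ shows that $s\cov'U$.

For the last claim, note that an operation $(f_i)_{i\in I}$ arises from a
subfamily $I_0$ just when $f_i=0$ for $i\notin I_0$ and
$s\cov\{t_i:i\in I_0\}$. So the stated conditions are sufficient. They are
necessary because each non-empty member of $\J_s$ is an operation, and each
instance of $s\cov U$ gives one by (C3).
\end{proof}

\begin{Rk}
Suppose that $S=\{s\}$. If $0\neq1$ in $B_s$, then (C3) rules out
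$s\cov\varnothing$, and there is exactly one covering. If $0=1$ there are two,
which give the two degenerate varieties. So non-degenerate single-sorted
cartesian closed varieties correspond to non-degenerate Grothendieck Boolean
restriction monoids, as in~\cite{G1,G2}. A row $(f_i)$ is then determined by the
partition $(f_i^+)$ and the total map $m=\bigvee f_i$, since $f_i=f_i^+m$. These
are its hyperaffine and unary parts.
\end{Rk}

\begin{Rk}
With more than one sort, a normal form of this kind for operations is not enough
for cartesian closedness: axiom (C4) is needed. Let $\E$ be the topos of sets
with an idempotent endomap, let $Q_s$ be free on one generator, and let $Q_t=1$.
Put $s\cov U$ when $s\in U$, and $t\cov U$ when $U\neq\varnothing$. Then
(C1)--(C3) hold. Definition~\ref{def:theory} yields the theory generated by
operations $z\colon s\to t$ and $c\colon t\times s\to s$, with equations
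$z(c(y,x))=y$ and $c(y,x)=c(y,x')$. Here $(P_t+1)\times P_s$ has four elements
of sort $s$, whereas $(P_t\times P_s)+P_s\cong P_t+P_s$ has three. So the
variety is not even distributive.
\end{Rk}

\section{Beyond the regular case}

The extensive part $\EC$ and the map $N\colon\Sub_\C(1)\to\Sub_{\EC}(1)$ make
sense for any distributive $\C$. Without regularity, however, they do not
determine $\C$.

\begin{Ex}\label{ex:nonregular}
Let $\C$ be the category of those $\mathbb Z/2$-sets which are empty or have a
fixed point. It is closed under finite products in the topos $\E$ of all
$\mathbb Z/2$-sets. It is also coreflective, the coreflection sending each
object without a fixed point to $\varnothing$. So $\C$ is complete, cocomplete
and cartesian closed, and it is generated by $\mathbb Z/2+1$.

The objects of $\EC$ are the maps $A+1\to1+1$ with $A\in\E$, so $\EC\simeq\E$;
and $\Sub_\C(1)=\{0,1\}$. Thus $\C$ and $\E$ have the same invariants. They are
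not equivalent, since every non-initial object of $\C$ has a global element.
\end{Ex}

The remedy is to use a finer invariant than support. Write $\Pos(\C)$ for the
poset reflection of $\C$: its elements are the classes $[X]$, with
$[X]\leqslant[Y]$ when there is a map $X\to Y$. If $\C$ is distributive, then
$\Pos(\C)$ is a distributive lattice, possibly large. Given an extensive
category $\E$, a distributive lattice $L$ and a lattice homomorphism
$\ell\colon L\to\Pos(\E)$, let $\E\langle\ell\rangle$ be the full subcategory of
$\E\times L$ on the pairs $(A,u)$ with $[A]=\ell u$. The following result
identifies the image of an embedding of the kind found in~\cite{CLext}.

\begin{Thm}\label{thm:general}
A category $\C$ with finite limits is distributive if and only if it is
equivalent to some $\E\langle\ell\rangle$. One may take $\E=\EC$ and
$L=\Pos(\C)$, with $\ell[X]=[NX]$; and then $\E$ is cartesian closed if $\C$ is.
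\end{Thm}

\begin{proof}
The subcategory $\E\langle\ell\rangle$ is closed under finite products and
coproducts in $\E\times L$, so it satisfies the distributive law.

Conversely, let $\C$ be distributive. As $N$ preserves finite products and
coproducts, the stated $\ell$ is a lattice homomorphism. Define
$K\colon\C\to\E\langle\ell\rangle$ by $KX=(NX,[X])$. If there is no map
$X\to Y$, then there is none $KX\to KY$. If there is one, then $\eta_Y\times X$
is an isomorphism over $X$ by Lemma~\ref{lem:key}(ii), and taking sections gives
\[
\C(X,Y)\cong\C(X,GNY)\cong\E(NX,NY).
\]
So $K$ is fully faithful.

Now let $(A,[X])\in\E\langle\ell\rangle$, so that there are maps
$f\colon A\to NX$ and $NX\to A$. The second transposes to a map $X\to GA$. Hence
$Y=GA\times X$ has $[Y]=[X]$, and by Lemma~\ref{lem:key}(i) and (iii),
\[
NY\cong NGA\times NX\cong A\times NX.
\]
The map $(\id,f)$ and the first projection therefore exhibit $(A,[X])$ as a
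retract of $KY$. Since $K$ is fully faithful and idempotents split in $\C$, this
retract lies in the essential image of $K$. So $K$ is an equivalence. The final
clause is Proposition~\ref{prop:inherit}.
\end{proof}

\end{document}
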